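\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\be}{\mathfrak{b}}
\newcommand{\mT}{\mathcal{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[Reflection Hamiltonians]{A direct proof that reflection Hamiltonians commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a coboundary Poisson-Lie group, and $K$ the fixed subgroup of an automorphism $\sigma$ solving the classical reflection equation. Schrader proved that if $\sigma$ has finite order, the $K$-bi-invariant functions on $G$ Poisson commute. We obtain this theorem by a single substitution in the Poisson bracket, without decomposing the Lie algebra or the $r$-matrix. The proof applies to automorphisms of any order, and also yields the Lax equation. Separately, we show that for an involution of a connected group, the theorem holds as soon as $\mathrm{Lie}(K)$ is a coideal.
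\end{abstract}
\maketitle

\section{Introduction}
Many integrable systems owe their commuting Hamiltonians to an invariance property of functions on a coboundary Poisson-Lie group $(G,r)$. For periodic spin chains, the property is invariance under conjugation \cite{STS}. For the classical limit of Sklyanin's chains with reflecting ends \cite{Skl}, Schrader \cite{Sch} identified it as invariance under left and right translations by the fixed subgroup $K$ of an automorphism $\sigma$. His main theorem \cite[Theorem 2]{Sch} states that if $\sigma$ has finite order and the tensor
$$
C_\sigma(r)=(\sigma\otimes\sigma)(r)+r-(\sigma\otimes1+1\otimes\sigma)(r)
$$
vanishes, then the algebra $C(K\backslash G/K)$ of bi-invariant functions, or {\em reflection Hamiltonians}, is Poisson commutative.

In this note we prove the theorem directly, and for every $\sigma$. The left and right gradients of a bi-invariant function vanish on the kernel of $1-\sigma$, so they factor through $1-\sigma$. In the bracket of two such functions, $r$ therefore occurs only in the combination $((1-\sigma)\otimes(1-\sigma))(r)$, which is $C_\sigma(r)$. This is the entire argument.

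\bigskip

The proof in \cite{Sch} is already short, so let us say exactly what is saved. It rests on a preliminary result \cite[Proposition 2]{Sch}, for which one diagonalizes $\sigma$, writes $\g=\mk\oplus\bigoplus_i\p_i$, cuts $r$ into the corresponding blocks, and computes $C_\sigma(r)$ block by block to see that the $\p_i\otimes\p_j$ components of $r$ vanish. We use none of these steps, and the finite order hypothesis disappears with them. In fact there are solutions of $C_\sigma(r)=0$ for which $\mk$ has no invariant complement at all.

The linear algebra that we use has appeared in this subject before. The operator $(\sigma-1)\otimes(\sigma-1)$ and its kernel occur in Schrader's proof of his coideal criterion \cite[Theorem 1]{Sch}. Lang and Sheng \cite[Remark 2.3]{LS} write the reflection equation as $(\sigma-1)\circ r\circ(\sigma^*-1)=0$, and in \cite[Section 3.1]{LS} they combine a Rota-Baxter version of it with the equality $\mk^\perp=\mathrm{im}(\sigma^*-1)$ in order to construct Rota-Baxter subalgebras. Our observation is that these facts, applied to gradients, replace the eigenspace analysis in the commutativity theorem. For the later development of that theorem in the case of the Cartan involution, see Reshetikhin and Schrader \cite{RS}.

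\bigskip

Section 2 fixes notation. In section 3 we write the reflection equation in factored form, and in section 4 we prove the main theorem, using only formulas (\ref{bracket}), (\ref{factored}) and (\ref{through}). Nothing after section 4 is needed for that proof. Section 5 removes the finite order hypothesis from the description of the dynamics, section 6 proves a stronger commutativity statement for involutions, and section 7 gives examples of infinite order.

\section{Coboundary Poisson-Lie groups.}
Our conventions agree with those of \cite{Sch}; a general reference is \cite{CP}. Let $G$ be a real or complex Lie group with Lie algebra $\g$, and let $C(G)$ be its algebra of smooth, respectively holomorphic, functions. Complex valued functions on a real group are handled through their real and imaginary parts. The left and right gradients of $f\in C(G)$ at $g\in G$ are the linear functionals on $\g$ given by
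$$
\langle\nabla^+f(g),X\rangle=\frac{d}{dt}\bigg|_{t=0}f(e^{tX}g),\qquad
\langle\nabla^-f(g),X\rangle=\frac{d}{dt}\bigg|_{t=0}f(ge^{tX}).
$$
Throughout, $(G,r)$ is a {\em coboundary Poisson-Lie group}. That is, $r\in\g\otimes\g$ is a tensor for which
\begin{equation}
\label{bracket}
\{f,h\}=\langle\nabla^+f\otimes\nabla^+h-\nabla^-f\otimes\nabla^-h,\ r\rangle
\end{equation}
is a Poisson bracket. The symmetric part of such an $r$ is $\Ad_G$-invariant. The cobracket of $\g$ is $\delta(X)=X\cdot r$, where the dot denotes the adjoint action on $\g\otimes\g$. A Lie subalgebra $\mk$ is called a {\em coideal} if $\delta(\mk)\subset\g\otimes\mk+\mk\otimes\g$.

\section{The classical reflection equation in factored form.}
Let $\sigma$ be any automorphism of $\g$, and put
$$
D=1-\sigma,\qquad \mk=\ker D.
$$
Multiplying out $(1-\sigma)\otimes(1-\sigma)$ gives
\begin{equation}
\label{factored}
C_\sigma(r)=(D\otimes D)(r).
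\end{equation}
\begin{defn}[\cite{Sch}]
We say that $(\g,r,\sigma)$ solves the {\em classical reflection equation} if $C_\sigma(r)=0$.
\end{defn}
We need one fact from linear algebra: for $\xi\in\g^*$,
\begin{equation}
\label{through}
\xi|_\mk=0\quad\Longleftrightarrow\quad \xi=\alpha\circ D\ \text{ for some }\alpha\in\g^*.
\end{equation}
Indeed, if $\xi$ vanishes on $\ker D$, then $\alpha(DX)=\xi(X)$ is a well-defined functional on the image of $D$, and any linear extension to $\g$ will do. The converse is clear.

As a first illustration, we recover the coideal criterion. The proof is a condensed form of Schrader's; see also \cite[Section 2.3]{Zak} for general subalgebras. We shall not use this result until section 6.

\begin{thm}[{\cite[Theorem 1]{Sch}}]
\label{coideal}
The subalgebra $\mk$ is a coideal precisely when $X\cdot C_\sigma(r)=0$ for all $X\in\mk$.
\end{thm}
\begin{proof}
A tensor lies in $\g\otimes\mk+\mk\otimes\g$ exactly when it is annihilated by $\mk^\perp\otimes\mk^\perp$, which by (\ref{through}) means that it is killed by $D\otimes D$. For $X\in\mk$ the operator $\ad X$ commutes with $D$, so $(D\otimes D)\delta(X)=X\cdot C_\sigma(r)$.
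\end{proof}

\section{Commuting Hamiltonians.}
Let $K\subset G$ be a Lie subgroup with Lie algebra $\mk$, and let $C(K\backslash G/K)$ consist of the functions with $f(kgk')=f(g)$ for all $k,k'\in K$. Suppose for a moment that $\sigma$ comes from an automorphism of $G$ which fixes $K$ pointwise; this will be understood whenever $\mT$ or $\tau^V$ appears. The {\em reflection monodromy matrix} $\mT(g)=g\sigma(g)^{-1}$ then satisfies
\begin{equation}
\label{equivariance}
\mT(kgk')=k\mT(g)k^{-1}.
\end{equation}
Hence for each finite dimensional representation $V$ of $G$, the {\em reflection transfer matrix} $\tau^V=\tr_V\mT$ is bi-invariant.

\begin{thm}
\label{main}
Let $(\g,r,\sigma)$ solve the classical reflection equation, with $\sigma$ of finite or infinite order. Then $\{f,h\}=0$ for all $f,h\in C(K\backslash G/K)$. In particular, $\{\tau^V,\tau^W\}=0$ for all finite dimensional representations $V,W$.
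\end{thm}
\begin{proof}
Fix $g\in G$. By bi-invariance, the gradients of $f$ and $h$ at $g$ vanish on $\mk$, so by (\ref{through}) we may write $\nabla^\pm f(g)=\alpha_\pm\circ D$ and $\nabla^\pm h(g)=\beta_\pm\circ D$. Substituting in (\ref{bracket}) and using (\ref{factored}),
\[
\{f,h\}(g)=\langle\alpha_+\otimes\beta_+-\alpha_-\otimes\beta_-,\ C_\sigma(r)\rangle=0.\qedhere
\]
\end{proof}

The argument takes place at a single point, so $\alpha_\pm$ and $\beta_\pm$ need not be chosen smoothly in $g$. It also makes no use of the dimension of $\g$.

\bigskip

{\bf Remark. } The two sides may carry different boundary conditions. Let $\sigma_+,\sigma_-$ be any two solutions for the same $r$, with subgroups $K_+,K_-$, and let $f,h\in C(K_+\backslash G/K_-)$. Factoring $\nabla^\pm f$ and $\nabla^\pm h$ through $1-\sigma_\pm$ gives
$$
\{f,h\}(g)=\langle\alpha_+\otimes\beta_+,C_{\sigma_+}(r)\rangle-\langle\alpha_-\otimes\beta_-,C_{\sigma_-}(r)\rangle=0.
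$$
This contains the twisted statement \cite[Proposition 6]{Sch}, in which $\sigma_+$ and $\sigma_-$ are conjugate involutions.

\section{Equations of motion.}
We next extend \cite[Propositions 7 and 8]{Sch} to arbitrary $\sigma$. In this section $C_\sigma(r)=0$ and $H\in C(K\backslash G/K)$. For $s\in\g\otimes\g$ and $\xi\in\g^*$, write $s(\xi)=(\xi\otimes1)(s)\in\g$. By (\ref{bracket}), Hamilton's equations $\dot f=\{H,f\}$ read
\begin{equation}
\label{motion}
\dot g=M_+g-gM_-,\qquad M_\pm=r(\nabla^\pm H(g)).
\end{equation}

\begin{prop}
\label{lax}
The functions $M_\pm$ take values in $\mk$. Consequently the flow of $H$ is tangent to the double cosets $KgK$, and $\dot\mT=[M_+,\mT]$.
\end{prop}
\begin{proof}
Write $\nabla^\pm H(g)=\alpha_\pm\circ D$. Then $DM_\pm=(\alpha_\pm\otimes1)(C_\sigma(r))=0$. Thus $\dot g$ is the velocity at $s=0$ of the curve $e^{sM_+}ge^{-sM_-}$ in $KgK$. By (\ref{equivariance}), $\mT$ maps this curve to $e^{sM_+}\mT(g)e^{-sM_+}$.
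\end{proof}

With this in hand, Schrader's solution by factorization goes through, and we reproduce his argument for completeness. Suppose that $\Omega\in\g\otimes\g$ is $\Ad_G$-invariant, and that $\be=(r+\Omega)(\g^*)$ is a Lie subalgebra with $\g=\be\oplus\mk$. Let $B$ be the corresponding connected subgroup.

\begin{prop}
Let $g_0\in G$ and $Q_\pm=\Omega(\nabla^\pm H(g_0))$. For small $t$, write $e^{-tQ_\pm}=b_\pm(t)k_\pm(t)$, where $b_\pm$ and $k_\pm$ are smooth curves in $B$ and $K$ starting at the identity. Then $g(t)=k_+(t)g_0k_-(t)^{-1}$ solves (\ref{motion}).
\end{prop}
\begin{proof}
Differentiating $k_\pm e^{tQ_\pm}=b_\pm^{-1}$ gives $\dot k_\pm k_\pm^{-1}+\Ad_{k_\pm}Q_\pm\in\be$. Bi-invariance gives $\nabla^\pm H(g(t))=\nabla^\pm H(g_0)\circ\Ad_{k_\pm}^{-1}$, and so
$$
\Ad_{k_\pm}Q_\pm=\Omega(\nabla^\pm H(g(t)))\equiv-M_\pm(g(t))\pmod{\be}.
$$
By Proposition \ref{lax}, it follows that $\dot k_\pm k_\pm^{-1}-M_\pm(g(t))\in\be\cap\mk=0$. This yields (\ref{motion}).
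\end{proof}
The sign of $t$ in the exponential is opposite to the one printed in \cite{Sch}; it is the sign that agrees with (\ref{motion}).

\section{Involutions.}
For an involution, Schrader showed that the transfer matrices $\tau^V$ still commute when $\mk$ is merely a coideal \cite[Proposition 5]{Sch}. Working with gradients, we can extend this to all bi-invariant functions. The result is analogous to Gelfand's commutativity theorem for symmetric pairs. The local factorization $g=e^Ze^Y$ used below is taken from Schrader's proof.

\begin{thm}
Suppose that $G$ is connected and finite dimensional, that $\sigma^2=1$, and that $\mk$ is a coideal. Then $C(K\backslash G/K)$ is Poisson commutative.
\end{thm}
\begin{proof}
Put $\pi(g)=r-(\Ad_g\otimes\Ad_g)(r)\in\wedge^2\g$ and $U_g=\mk+\Ad_g\mk$. Since $\nabla^-f(g)=\nabla^+f(g)\circ\Ad_g$, we have $\{f,h\}=\langle\nabla^+f\otimes\nabla^+h,\pi\rangle$, and the left gradient at $g$ of a bi-invariant function annihilates $U_g$. By continuity, it suffices to show for a dense set of $g$ that
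\begin{equation}
\label{conormal}
\langle\xi\otimes\eta,\pi(g)\rangle=0\quad\text{for all }\xi,\eta\in U_g^\perp.
\end{equation}

First let $g$ be close to the identity. Then $g=e^Ze^Y$ with $Y\in\mk$ and $\sigma Z=-Z$, where $Z$ is so small that $P+1$ is invertible for $P=e^{\ad Z}$. Note that $P\sigma=\sigma P^{-1}$. If $\xi\in U_g^\perp$, then both $\xi$ and $\xi P$ vanish on $\mk=\mathrm{im}(1+\sigma)$. Therefore $\xi\sigma=-\xi$ and
$$
\xi P=-\xi P\sigma=-\xi\sigma P^{-1}=\xi P^{-1}.
$$
Thus $\xi(P-1)(P+1)=0$, whence $\xi P=\xi$. It follows that $\xi\Ad_g=\xi R$, where $R=e^{\ad Y}$. Moreover $\xi=\frac12\xi D$, and $D$ commutes with $R$. The same holds for $\eta$, so
$$
\langle\xi\otimes\eta,\pi(g)\rangle=\tfrac14\langle\xi\otimes\eta,\ C_\sigma(r)-(R\otimes R)C_\sigma(r)\rangle,
$$
which is zero by Theorem \ref{coideal}.

Now let $m=\max_g\dim U_g$, and choose $X_i,Y_i\in\mk$ so that the analytic function
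$$
w(g)=(X_1+\Ad_gY_1)\wedge\cdots\wedge(X_m+\Ad_gY_m)
$$
is not identically zero. As $G$ is connected, the set $G'=\{w\neq0\}$ is dense. For $g\in G'$ the factors of $w(g)$ form a basis of $U_g$. Condition (\ref{conormal}) says that $\pi(g)$ has zero image in $\wedge^2(\g/U_g)$, so on $G'$ it is equivalent to $\pi(g)\wedge w(g)=0$. Hence the analytic function $\pi\wedge w$ vanishes near the identity, and therefore on all of $G$. This proves (\ref{conormal}) on $G'$.
\end{proof}

\section{Unipotent examples.}
We close with solutions to which Theorem \ref{main} applies but the eigenspace argument does not. Let $G=SL_n$, let $E\in\g$ be a nonzero nilpotent matrix, and choose $S\in\g$ with $[S,E]=2E$. The tensor $r=S\wedge E$ satisfies the classical Yang-Baxter equation, because it is a bivector in a two dimensional subalgebra. Let $\sigma$ be conjugation by $\exp E$, so that $K=G^\sigma$ and $\mk$ are the centralizers of $E$ in $G$ and $\g$. Since $DE=0$, we have $C_\sigma(r)=0$. By Theorem \ref{main}, the bi-invariant functions
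$$
\tr\left(gE^ag^{-1}E^b\right),\qquad a,b\geq1,
$$
Poisson commute.

When $E$ is the matrix unit $E_{1n}$, the same $\sigma$ also solves the reflection equation for the standard $r$-matrix $\sum_{i<j}E_{ij}\wedge E_{ji}$, since $DE_{ij}=0$ for $i<j$.

\bigskip

In these examples $\mk$ has no $\mk$-invariant complement $\p$. If it had, we could write $S=X+Y$ with $X\in\mk$ and $Y\in\p$, and would find $2E=[Y,E]\in\mk\cap\p=0$. In particular, $\mk$ is not the fixed subalgebra of any automorphism of finite order.

\end{document}
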